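\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Homogenization of multiphase interfacial energies]
{A convergence rate for the homogenization of multiphase interfacial energies in every dimension}
\author{Claude}
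\date{Autonomous unpublished manuscript}

\keywords{Caccioppoli partitions; surface tension; quantitative homogenization; BV-ellipticity; finite range of dependence}
\subjclass[2020]{49J45, 49Q20, 35B27, 60K35}

\begin{abstract}
We consider interfacial energies of partitions of $\R^d$ into finitely many phases, in a medium that is periodic, or random with a finite range of dependence. The effective surface tension is the limit of the minimal energy per unit area in large cubes. We prove that the error in a cube of side $t$ is at most $C(\log t)^{-\alpha}$, with $\alpha=1/(144d)$. The dimension and the number of phases are arbitrary, and the surface tension need only be bounded above and away from zero. For these media, this bounds the deterministic error left open by Bach and Ruf. The same rate holds for Dirichlet problems and for the polyhedral approximation of the BV-elliptic envelope. The main step is a finite test for BV-ellipticity, which we prove by superposing random translates of a sparse microstructure.
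\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the energy
\begin{equation}\label{eq:energy}
E_g(u,U)=\int_{S_u\cap U} g(x,u^-,u^+,\nu_u)\dd\cH^{d-1}
\end{equation}
of a partition $u$ of $\R^d$ into finitely many phases. When the surface tension $g$ is periodic or stationary ergodic in $x$, the least energy per unit area of an interface across a large cube converges to an effective surface tension $\bar g$. We estimate the speed of this convergence.

\subsection{Motivations}
Energies of the form \eqref{eq:energy} describe grain boundaries, immiscible fluids and spin systems with several ground states. Ambrosio and Braides \cite{AB1,AB2} developed their variational theory. They introduced BV-ellipticity, the condition that no microstructure is cheaper than a flat interface, and proved periodic homogenization. Stochastic homogenization was obtained for lattice models in \cite{BP,ACR}, for free-discontinuity functionals in \cite{CDSZ}, and for finite partitions in \cite{BR2}. These proofs use subadditivity and give no rate.

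A quantitative theory for \eqref{eq:energy} was begun by Bach and Ruf \cite{BR1}. They split the error into a fluctuation and a deterministic error, the latter being the distance from the expected minimal energy to $\bar g$. They estimated the fluctuation under a multiscale functional inequality and left the deterministic error open. As they observe, the general method of Alexander \cite{Alexander} for subadditive quantities is suited to paths, and hence to interfaces in the plane. For two phases in a periodic medium one also has the plane-like minimizers of Caffarelli and de la Llave \cite{CL}. For bulk energies, the method of Armstrong and Smart \cite{AS} requires uniform convexity.

The case $d\ge3$ with three or more phases has none of these structures. Interfaces are not paths, competitors cannot be combined by unions and intersections, and the problem is not convex. An interface may be wetted by a third phase. The two new interfaces may then develop facets, the facets may be wetted in turn, and so on. For vectorial bulk energies, hierarchies of this kind are known to converge more slowly than any power \cite{RT}. Proving a rate means limiting what such a hierarchy can gain from a very large number of scales.

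\subsection{Settings}
Fix $d\ge2$, $\Lambda\ge1$ and a set $\cM$ of $N\ge2$ labels, and write $\cH=\cH^{d-1}$. A \emph{partition} is a map $u:\R^d\to\cM$ whose level sets have locally finite perimeter. Its jump set is $S_u$, with unit normal $\nu_u$ and traces $u^\pm$, where $\nu_u$ points towards $u^+$; see \cite{AFP}. A \emph{density} is a Borel function $g(x,a,b,\nu)$ of $x\in\R^d$, $a\ne b\in\cM$ and $\nu\in\Sp^{d-1}$ such that
\[
1\le g\le\Lambda,\qquad g(x,a,b,\nu)=g(x,b,a,-\nu).
\]
It is \emph{homogeneous} if it does not depend on $x$.

Cubes are open and may have any orientation. A cube $Q$ has center $x_Q$ and side $\ell(Q)$, and $\rho Q$ is the concentric cube of side $\rho\,\ell(Q)$. A \emph{competitor} for $(u_0,Q)$ is a partition that equals $u_0$ outside a compact subset of $Q$. We set
\[
m_g(u_0,Q)=\ell(Q)^{1-d}\inf\{E_g(u,Q):u\text{ is a competitor for }(u_0,Q)\}.
\]
A \emph{marked cube} is a cube $Q$ with two labels $a\neq b$ and a unit vector $\nu=\nu_Q$ normal to one of its faces. Its datum $u_Q$ equals $b$ where $(x-x_Q)\cdot\nu>0$ and $a$ elsewhere. When the datum is $u_Q$, we speak of competitors for $Q$ and write $m_g(Q)$. By projection, each of them has area at least $\ell(Q)^{d-1}$ in $Q$. Hence $1\le m_g(Q)\le\Lambda$.

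For a homogeneous density $\tau$ we write $\tau(Q)=\tau(a,b,\nu)$. It is \emph{BV-elliptic} if $m_\tau(Q)=\tau(Q)$ for every marked cube. A competitor for $Q$ is \emph{$K$-polyhedral} if its jump set lies, up to a null set, in at most $K$ hyperplanes. The largest gain available to these competitors is
\[
\Delta_\tau(K)=\sup\big\{\tau(Q)-E_\tau(v,Q):\ \ell(Q)=1,\ v\text{ is $K$-polyhedral}\big\}\ge0 .
\]

A random density $g$, defined on a complete probability space, is assumed to satisfy the following conditions.
\begin{enumerate}
\item[(A1)] $g$ is stationary under a measure-preserving action of $\Z^d$.
\item[(A2)] There are $\sigma$-fields $\sF_U$, increasing in the Borel set $U\subset\R^d$ and containing the null sets, such that $g$ restricted to $x\in U$ is jointly measurable with respect to $\sF_U$ and the Borel sets. Moreover, $\sF_U$ and $\sF_{U'}$ are independent whenever $\operatorname{dist}(U,U')\ge1$.
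\end{enumerate}
Every deterministic $\Z^d$-periodic density qualifies. The minimal energies are measurable with respect to any complete $\sigma$-field for which the density is jointly measurable; see \cite[Proposition A.1]{CDSZ} and \cite{BR1}.

\subsection{Main results}
Throughout the paper, $\alpha=1/(144d)$.

\begin{thm}\label{thm:main-1}
Assume {\rm(A1)--(A2)}. There is a BV-elliptic homogeneous density $\bar g$ such that every marked cube $Q$ of side $t\ge2$ satisfies
\[
|\E m_g(Q)-\bar g(Q)|\le C(\log t)^{-\alpha},\qquad \Var m_g(Q)\le C\,\frac{\log t}{t}.
\]
The constant $C$ depends only on $(d,N,\Lambda)$.
\end{thm}

The rate extends to general boundary data. Call a partition \emph{conical} if it is invariant under dilations about the origin. Any partition of finite perimeter of the boundary of $Q_1=(-\frac12,\frac12)^d$ has a conical extension.

\begin{thm}\label{thm:main-2}
Assume {\rm(A1)--(A2)}, and let $u_0$ be conical with $\cH(S_{u_0}\cap Q_1)\le M$. For $t\ge2$,
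\[
\E\,\big|m_g(u_0,tQ_1)-m_{\bar g}(u_0,Q_1)\big|\le C(\log t)^{-\alpha},
\]
where $C$ depends only on $(d,N,\Lambda,M)$.
\end{thm}

Both results rest on a deterministic theorem. If a smooth density nearly passes the test of ellipticity against competitors of bounded complexity, then a small multiple of the area makes it exactly elliptic.

\begin{thm}\label{thm:test}
There is $C=C(d,N,\Lambda)$ with the following property. Let $\tau$ be a homogeneous density with $\|\tau(a,b,\cdot)\|_{C^3(\Sp^{d-1})}\le L$ for all $a\ne b$. Let $K\ge2$ and
\[
\gamma=CL\big(\Delta_\tau(K)+(\log K)^{-1/12}\big)^{1/3}.
\]
If $\gamma\le1$, then $\tau+\gamma$ is BV-elliptic.
\end{thm}

For homogeneous $\tau$, the number $m_\tau(Q)$ is the cell formula for the BV-elliptic envelope. The next theorem reduces it to a finite-dimensional minimization with an a priori error bound.

\begin{thm}\label{thm:envelope}
Let $\tau$ be a homogeneous density, $Q$ a unit marked cube and $K\ge2$. There is a $K$-polyhedral competitor $v$ for $Q$ with
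\[
E_\tau(v,Q)\le m_\tau(Q)+C(\log K)^{-\alpha},
\]
where $C$ depends only on $(d,N,\Lambda)$.
\end{thm}

The interest of these results lies in the case $d\ge3$, $N\ge3$. There we know of no earlier rate for general densities, even periodic ones. The exponent $\alpha$ has not been optimized, and we do not claim that a logarithmic rate is best possible. For two phases in the planar lattice model, for instance, \cite{Alexander} gives a power of $t$. Our estimates concern minimal energies and say nothing about minimizers.

\medskip

The proof of Theorem \ref{thm:test} has two parts. The first is a quantitative form of the polyhedral approximation theorem of Braides, Conti and Garroni \cite{BCG}. It selects a scale by the pigeonhole principle, as in quantitative differentiation \cite{CKN}. Cutting a competitor at a bounded number of scales then gives
\[
\Delta_\tau(K^p)\le C_p\big(\Delta_\tau(K)+(\log K)^{-1/12}\big)
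\]
(Proposition \ref{prop:levels}). This cannot be iterated as it stands, since the gain is multiplied by $C_p$ at each step. The danger is a microstructure that covers a tiny part of the interface and gains very little, but can be repeated on a great many scales.

The second part removes this danger. A sparse microstructure can be repeated many times on \emph{one} scale, by adding the heights of independent random translates of it. To leading order the gains add up, and the complexity grows only polynomially (Lemma \ref{lem:super}). So a small gain can be reset to almost zero by adding a small constant to $\tau$ (Proposition \ref{prop:reset}). The constants added along the sequence $K,K^2,K^4,\dots$ are summable.

\subsection*{Notations}
The letters $C,c$ denote positive constants that depend only on $(d,N,\Lambda)$, and on $M$ when it is present. This includes exponents, as in $K^C$. The results on deterministic densities will also be used with $\Lambda+1$ or $\Lambda+2$ in place of $\Lambda$. We put
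\[
\delta_K=(\log K)^{-1/12},\qquad c_0=\frac1{4d},\qquad \beta(u,Q)=\frac{|Q\cap\{u\ne u_Q\}|}{|Q|}.
\]
A partition is \emph{flat} if it is constant on each side of some hyperplane.

\subsection*{Organization of the paper}
Section \ref{sec:basic} contains three elementary constructions, and Section \ref{sec:poly} the polyhedral approximation. Theorem \ref{thm:test} is proved in Section \ref{sec:test}. Section \ref{sec:conc} treats the fluctuations. The remaining theorems are proved in Section \ref{sec:proofs}.

\section{Basic constructions}\label{sec:basic}

\subsection{Changing the boundary datum}

\begin{lem}\label{lem:cut}
Let $Q$ be a unit cube centered at the origin, and let $u_0$ be conical with $\cH(S_{u_0}\cap Q)\le M$. Given a partition $u$, let $u^\rho$ equal $u$ in $\rho Q$ and $u_0$ elsewhere. If $0<\eta\le\frac14$, then at least half of the values $\rho\in[1-2\eta,1-\eta]$ satisfy
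\[
\cH(S_{u^\rho}\cap Q\setminus\rho Q)\le 2dM\eta+\frac4\eta\,\big|\{u\ne u_0\}\cap Q\setminus(1-2\eta)Q\big|.
\]
\end{lem}

\begin{proof}
The area of $S_{u_0}$ in $Q\setminus\rho Q$ is at most $M(1-\rho^{d-1})$. For almost every $\rho$, the jump set of $u^\rho$ on $\partial(\rho Q)$ is $\partial(\rho Q)\cap\{u\ne u_0\}$, up to a null set. Integrate its area in $\rho$ and use Markov's inequality.
\end{proof}

Take $\eta=\beta(u,Q)^{1/2}/4$ and rescale. For every density $g$, partition $u$ and marked cube $Q$, this gives
\begin{equation}\label{eq:cell-lower}
E_g(u,Q)\ge\big(m_g(Q)-C\beta(u,Q)^{1/2}\big)\,\ell(Q)^{d-1}.
\end{equation}

By \cite{BCG}, every partition $u$ is the limit in measure in $Q$ of partitions $u_j$ whose jump sets in $Q$ are finite unions of simplices, with $E_\tau(u_j,Q)\to E_\tau(u,Q)$ for every continuous homogeneous $\tau$. If $u$ is a competitor, apply Lemma \ref{lem:cut} to $u_j$, and let $j\to\infty$ and then $\eta\to0$. For continuous $\tau$ we obtain
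\begin{equation}\label{eq:poly-enough}
\Delta_\tau(K)=0\ \text{ for all }K\quad\Longrightarrow\quad\tau\text{ is BV-elliptic}.
\end{equation}

Two marked cubes are \emph{$\theta$-close} if they have the same labels, their normals differ by at most $\theta$, and the smaller side is at least $1-\theta$ times the larger.

\begin{lem}\label{lem:close}
Let $Q'$ and $Q$ be $\theta$-close, with $\overline{Q'}\subset Q$. A competitor for $Q'$, redefined as $u_Q$ outside $Q'$, is a competitor for $Q$ whose area in $Q\setminus Q'$ is at most $C\theta\ell(Q)^{d-1}$. In particular,
\[
m_g(Q)\le m_g(Q')+C\theta .
\]
\end{lem}

\begin{proof}
We may assume that $\ell(Q)=1$ and that $\theta$ is small. The centers are within $C\theta$ of each other. Hence so are the two mid-planes, inside $Q$. The part of $\partial Q'$ between these planes has area at most $C\theta$. The mid-plane of $Q$ has area at least $\ell(Q')^{d-1}$ in $Q'$, so its area in $Q\setminus Q'$ is also at most $C\theta$.
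\end{proof}

\subsection{Placing cubes along a polyhedral interface}
A polyhedral competitor may contain arbitrarily thin layers. They must be widened before cubes can be placed along its faces.

\begin{lem}\label{lem:room}
Let $K\ge2$, $r>0$, and let $v$ be a $K$-polyhedral competitor for a unit marked cube $Q$. For each triple $(a,b,\nu)$, let a cube of side at most $r$ with this marking be given. Then there are a $K^C$-polyhedral competitor $v'$ for $Q$ and finitely many disjoint translates $Q_l\subset Q$ of the given cubes such that $v'=u_{Q_l}$ in $Q_l$,
\[
\cH\Big(S_{v'}\cap Q\setminus\bigcup_lQ_l\Big)\le K^Cr,
\]
and, for every homogeneous density $\tau$,
\[
\sum_l\tau(Q_l)\ell(Q_l)^{d-1}\le E_\tau(v,Q)+K^Cr .
\]
\end{lem}

\begin{proof}
We may assume $r\le K^{-C}$, since otherwise we can take $v'=v$ and no cubes. Put $r'=4\sqrt d\,r$ and $\eta=CKr'$. First shrink $v$ about $x_Q$ by the factor $1-CK\eta$. This increases its energy by at most $CK\eta$.

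Choose a unit vector $e$ with $|e\cdot n|\ge c/K$ for the unit normals $n$ of all the hyperplanes of $v$, and call $e$ vertical. These hyperplanes are graphs over $e^\perp$ with slopes at most $CK$. Sort them pointwise as $\zeta_1\le\zeta_2\le\cdots$. The $\zeta_j$ are $CK$-Lipschitz. Off a family of at most $K^2$ hyperplanes of $e^\perp$, they are distinct and locally affine, and $v$ is locally constant between consecutive graphs.

Move the graph $\zeta_j$ to $\zeta_j+j\eta$, and keep the label of each layer. Each face of $v$ is cut into pieces, which are translated by at most $K\eta$. The only new jumps lie on the vertical hyperplanes over the above family, within vertical distance $K\eta$ of some $\zeta_j$. Their area in $Q$ is at most $CK^4\eta$. In $Q\setminus(1-2K\eta)Q$, the new partition differs from $u_Q$ only within distance $K\eta$ of the mid-plane. We reset it to $u_Q$ outside $(1-K\eta)Q$, which adds area at most $CK\eta$, and call the result $v'$. It is $K^C$-polyhedral, and $E_\tau(v',Q)\le E_\tau(v,Q)+K^Cr$.

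Let $G$ be the set of points of $S_{v'}\cap(1-2K\eta)Q$ at distance more than $r'$ from the vertical hyperplanes. Then $\cH(S_{v'}\cap Q\setminus G)\le K^Cr$. The moved graphs are at mutual distance at least $c\eta/K\ge r'$. Hence, for $x\in G$, the ball $B_{r'}(x)$ lies in $Q$ and $v'$ is flat in it.

Orient each hyperplane of $v'$. For each ordered pair of labels, tile this hyperplane by mid-planes of translates of the corresponding given cube. Keep the cubes whose mid-plane contains a point $x\in G$ at which $v'$ has these labels and this normal. Such a cube lies in $B_{r'/4}(x)$. If two kept cubes meet, they come from the same tiling and therefore coincide. The kept cubes cover $G$ up to a null set, and both estimates follow.
\end{proof}

\section{Quantitative approximation by polyhedral partitions}\label{sec:poly}

In this section $K$ exceeds a large constant. The main result is the following.

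\begin{prop}\label{prop:approx}
Let $Q$ and $u_0$ be as in Lemma \ref{lem:cut}, and let $u$ be a partition with $\cH(S_u\cap Q)\le M$. Put $\beta=0$ if $u=u_0$ outside $(1-\delta_K)Q$, and $\beta=|Q\cap\{u\ne u_0\}|$ otherwise. There are $s\in[K^{-1},K^{-c_0}]$, disjoint marked cubes $Q_l\subset Q$ of side $s$, and a competitor $v$ for $(u_0,Q)$ with $v=u_{Q_l}$ in $Q_l$, such that:
\begin{enumerate}[(i)]
\item $\sum_ls^{d-1}\le C$ and $\sum_l\beta(u,Q_l)^{1/2}s^{d-1}\le C\delta_K$;
\item $\cH(S_v\cap Q\setminus\bigcup_lQ_l)\le C(\delta_K+\beta^{1/2})$;
\item if $Q$ is marked and $u_0=u_Q$, then $v$ is $K$-polyhedral.
\end{enumerate}
\end{prop}

\subsection{Flatness at one scale}

\begin{lem}\label{lem:flat}
There is $c_1=c_1(d)>0$ with the following property. Let $u$ be a partition, $\chi_i=\one_{\{u=i\}}$, and $\phi_i\in W^{1,1}(B_r)$. Put
\[
p_i=\int_{B_r}|\nabla\phi_i|,\qquad e_i=p_i-\Big|\int_{B_r}\nabla\phi_i\Big|.
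\]
Then some flat partition $w$ satisfies
\begin{equation}\label{eq:flat}
|\{u\ne w\}\cap B_{c_1r}|\le C\sum_{i\in\cM}\Big(r\sqrt{e_ip_i}+\|\chi_i-\phi_i\|_{L^1(B_r)}\Big).
\end{equation}
\end{lem}

\begin{proof}
By scaling, let $r=1$. Fix $i$ and choose a unit vector $\nu$ such that $e_i=\int_{B_1}(|\nabla\phi_i|-\partial_\nu\phi_i)$. By the Cauchy--Schwarz inequality, the component of $\nabla\phi_i$ orthogonal to $\nu$ has $L^1$ norm at most $\sqrt{2e_ip_i}$. The negative part of $\partial_\nu\phi_i$ has $L^1$ norm at most $e_i\le\sqrt{e_ip_i}$.

Consider a cube inscribed in $B_1$ with a face normal to $\nu$. It contains $B'=B_{1/\sqrt d}$. By Poincar\'e's inequality on its sections, $\phi_i$ is within $C\sqrt{e_ip_i}$ in $L^1$ of its sectional average. This average has negative variation at most $Ce_i$. It is therefore within $Ce_i$ of a nondecreasing function $\psi(x\cdot\nu)$. In the cube, $\{\psi>\frac12\}$ coincides with a half-space $H_i$, and $|\chi_i-\one_{H_i}|\le2|\chi_i-\psi|$. So $\sum_i\|\chi_i-\one_{H_i}\|_{L^1(B')}$ is bounded by the right side of \eqref{eq:flat}.

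Choose $c_1<1/\sqrt d$ so that any half-space meeting $B_{c_1}$ covers at least $2/5$ of $B'$. If three of the $H_i$ meet $B_{c_1}$, the last sum is at least $|B'|/5$, and a constant $w$ will do. Otherwise there are labels $a\ne b$ such that $H_i$ misses $B_{c_1}$ for $i\ne a,b$. Take $w=b$ on $H_b$ and $w=a$ elsewhere. In $B_{c_1}$ we then have $u=w$ wherever $\chi_i=\one_{H_i}$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Write $\delta=\delta_K$ and $\ep=\delta^6=(\log K)^{-1/2}$. Having fixed $\beta$, redefine $u$ as a constant outside $Q$, so that $\sum_i|D\chi_i|(\R^d)\le C$.

\medskip
\noindent{\bf Step 1.} (Choice of the scale)
Let $J=\lceil1/\ep\rceil$ and $r_j=K^{-c_0}\ep^j$ for $0\le j\le J$. Note that $\ep^J=K^{-o(1)}$ as $K\to\infty$. With $k_r=\one_{B_r}/|B_r|$, the numbers $P_j=\sum_i\|D\chi_i*k_{r_j}\|_{L^1}$ lie in $[0,C]$. Hence $P_{j+1}-P_j\le C\ep$ for some $j<J$. Put $r=r_j$ and $\phi_i=\chi_i*k_{\ep r}$.

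Apply Lemma \ref{lem:flat} in each ball $B_r(x)$. Denote the resulting quantities by $p_i(x)$, $e_i(x)$, $w_x$, and the right side of \eqref{eq:flat} by $\omega(x)$. Since $\|k_{\ep r}*k_r-k_r\|_{L^1}\le C\ep$,
\[
\frac1{|B_r|}\sum_i\int e_i(x)\dd x=P_{j+1}-\sum_i\|D\chi_i*k_{\ep r}*k_r\|_{L^1}\le P_{j+1}-P_j+C\ep\le C\ep .
\]
Also $\int p_i\le Cr^d$ and $\|\chi_i-\phi_i\|_{L^1}\le C\ep r$. By the Cauchy--Schwarz inequality, $\int\omega\le Cr^{d+1}\delta^3$. With $h=c_1r/(3\sqrt d)$, some translate $\Gamma$ of $h\Z^d$ therefore satisfies
\begin{equation}\label{eq:sum-omega}
\sum_{x\in\Gamma}\omega(x)\le Ch\delta^3 .
\end{equation}

Call $x\in\Gamma$ active if the jump plane of $w_x$ meets $x+[0,2h]^d$. Both labels of $w_x$ then fill a fixed fraction of $B_{c_1r}(x)$. So either $\omega(x)\ge ch^d$, or the relative isoperimetric inequality gives $\cH(S_u\cap B_{c_1r}(x))\ge ch^{d-1}$. Thus there are at most $Ch^{1-d}$ active points.

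\medskip
\noindent{\bf Step 2.} (Gluing)
Let $s=\delta h$. For $z\in[0,h]^d$, define $v_0=w_x$ on the cell $x+z+(0,h)^d$, for each $x\in\Gamma$. By \eqref{eq:sum-omega},
\begin{equation}\label{eq:v0}
|\{v_0\ne u\}|\le Ch\delta^3 .
\end{equation}
The jump set of $v_0$ consists of planar pieces inside the cells, of total area at most $C$, and of parts of the cell faces.

The face between two neighboring cells $x,x'$ lies in $B_{c_1r}(x)\cap B_{c_1r}(x')$. On average over $z$, the area of the jump on this face is at most $(\omega(x)+\omega(x'))/h$. Also, a given point is within $\sqrt d\,s$ of a cell face for a fraction at most $C\delta$ of the shifts $z$. We can thus fix $z$ so that the area of $S_{v_0}$ within distance $\sqrt d\,s$ of the cell faces is at most $C\delta$.

\medskip
\noindent{\bf Step 3.} (Boundary datum and cubes)
Apply Lemma \ref{lem:cut} to $v_0$ with $\eta=(\delta+\beta^{1/2})/8$. By \eqref{eq:v0}, the volume that appears there is at most $\beta+Ch$, and $h\le\delta^2$. So for half of the values of $\rho$, the competitor $v=v_0^\rho$ has area at most $C(\delta+\beta^{1/2})$ in $Q\setminus\rho Q$. By averaging, for one of these values the area of $S_{v_0}$ within $\sqrt d\,s$ of $\partial(\rho Q)$ is at most $Cs/\eta\le C\delta$.

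Tile the jump plane of each active $w_x$ by mid-planes of marked cubes of side $s$ with datum $w_x$. Let the $Q_l$ be those cubes that lie both in $\rho Q$ and in the cell of $x$. Then (ii) holds and $\sum_ls^{d-1}\le C$. By \eqref{eq:v0},
\[
\sum_l\beta(u,Q_l)s^{d-1}\le Ch\delta^3/s=C\delta^2,
\]
and the Cauchy--Schwarz inequality gives (i). For large $K$ we have $K^{-2c_0}\le s\le h\le K^{-c_0}$. In the situation of (iii), $v$ uses at most $Ch^{1-d}\le K$ hyperplanes.
\end{proof}

\subsection{Passing from one scale to the next}
Fix a large constant $C_0$. Let $\tau$ be a homogeneous density, $u$ a partition, and $\mu$ a Borel measure with $\mu(U)\ge\cH(S_u\cap U)$ for all Borel sets $U$. For $\lambda\le1$, call a marked cube $Q$ \emph{$\lambda$-good} if
\begin{equation}\label{eq:good}
\mu(Q)\ge\big(\lambda\tau(Q)-C_0\beta(u,Q)^{1/2}\big)\,\ell(Q)^{d-1}.
\end{equation}

\begin{lem}\label{lem:step}
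Suppose that all marked cubes $Q'\subset Q$ with $K^{-1}\le\ell(Q')/\ell(Q)\le K^{-c_0}$ are $\lambda$-good. Then $Q$ is $\lambda'$-good, where
\[
\lambda'=\lambda-\Delta_\tau(K)-C\delta_K .
\]
If moreover $u=u_Q$ outside $(1-\delta_K)Q$, then $\mu(Q)\ge\lambda'\tau(Q)\ell(Q)^{d-1}$.
\end{lem}

\begin{proof}
Rescale so that $\ell(Q)=1$. There is nothing to prove if $\lambda\le0$ or $\cH(S_u\cap Q)>\Lambda$. Otherwise apply Proposition \ref{prop:approx} with $u_0=u_Q$. By (i),
\[
\mu(Q)\ge\sum_l\mu(Q_l)\ge\lambda\sum_l\tau(Q_l)s^{d-1}-CC_0\delta_K .
\]
By (ii) and (iii),
\[
\sum_l\tau(Q_l)s^{d-1}\ge E_\tau(v,Q)-C(\delta_K+\beta^{1/2})\ge\tau(Q)-\Delta_\tau(K)-C(\delta_K+\beta^{1/2}).
\]
The constant in the last line does not depend on $C_0$, so we may assume that it is at most $C_0$. Both claims follow because $\tau\ge1$.
\end{proof}

\begin{prop}\label{prop:levels}
For every $p\ge1$ there is $C_p=C(d,N,\Lambda,p)$ such that every homogeneous density satisfies
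\[
\Delta_\tau(K^p)\le C_p\big(\Delta_\tau(K)+\delta_K\big).
\]
\end{prop}

\begin{proof}
Let $u$ be a $K^p$-polyhedral competitor for a unit marked cube $Q$. Shrinking it by the factor $1-\delta_K$ multiplies its gain by $(1-\delta_K)^{d-1}\ge\frac12$. So we may assume that $u=u_Q$ outside $(1-\delta_K)Q$.

Let $\Sigma$ be the union of the pairwise intersections of its hyperplanes. Put $r_0=K^{-4p}$, and let $\Sigma'$ be the $\sqrt d\,r_0$-neighborhood of $\Sigma$. Then $\cH(S_u\cap Q\cap\Sigma')\le CK^{3p}r_0\le C/K$. Define
\[
\mu(U)=E_\tau(u,U)+\Lambda\cH(S_u\cap U\cap\Sigma'),\qquad \ep=\Delta_\tau(K)+C\delta_K .
\]

We claim that every marked cube $Q'\subset Q$ of side $s\le r_0$ is $(1-\ep)$-good. If $Q'$ meets $\Sigma$, then $Q'\subset\Sigma'$, and the claim follows from \eqref{eq:cell-lower} for the constant density $\Lambda$. It is also clear if $\cH(S_u\cap Q')>\Lambda s^{d-1}$.

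In the remaining case, $S_u\cap Q'$ is a disjoint union of full sections of $Q'$ by hyperplanes. A section that meets $(1-\delta_K/8)Q'$ has area at least $c(\delta_Ks)^{d-1}$. So there are at most $C\delta_K^{1-d}$ such sections. Apply Lemma \ref{lem:cut} in $Q'$ with $\eta=(\delta_K+\beta(u,Q')^{1/2})/8$. It gives a $K$-polyhedral competitor for $Q'$ with energy at most $E_\tau(u,Q')+C\eta s^{d-1}$. The claim now follows from the definition of $\Delta_\tau(K)$.

By Lemma \ref{lem:step} and induction, all marked cubes in $Q$ of side at most $r_0K^{jc_0}$ are $(1-(j+1)\ep)$-good. After $\lceil4p/c_0\rceil$ steps this covers all sides. The last assertion of Lemma \ref{lem:step} then gives $\mu(Q)\ge(1-C_p\ep)\tau(Q)$. Since $\mu(Q)\le E_\tau(u,Q)+C/K$, we are done.
\end{proof}

\section{A finite test for BV-ellipticity}\label{sec:test}

We write $\|\tau\|_{C^3}=\max_{a\ne b}\|\tau(a,b,\cdot)\|_{C^3(\Sp^{d-1})}$. Theorem \ref{thm:test} will follow from Proposition \ref{prop:levels} and the next statement.

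\begin{prop}\label{prop:reset}
There are constants $p$ and $C$ such that the following holds for $K\ge C$. Let $\|\tau\|_{C^3}\le L\le K$ and $K^{-1}\le\ep\le1$, and put $\gamma=CL\ep^{1/3}$. Then
\[
\Delta_\tau(K^p)\le\ep\quad\Longrightarrow\quad\Delta_{\tau+\gamma}(K)\le K^{-1}.
\]
\end{prop}

\subsection{Superposition of random translates}
Choose coordinates $x=(y,z)\in\R^{d-1}\times\R$ in which $Q=(-\frac12,\frac12)^d$ is marked by $(a,b,e_d)$. The \emph{gain} and the \emph{excess area} of a competitor $u$ are
\[
G=\tau(Q)-E_\tau(u,Q),\qquad X=\cH(S_u\cap Q)-1\ge0 .
\]
Its gain for the density $\tau+\gamma$ is $G-\gamma X$. In particular, $\Delta_{\tau+\gamma}(K)$ is nonincreasing in $\gamma$.

\begin{lem}\label{lem:super}
Let $\|\tau\|_{C^3}\le L$, and let $u$ be a $K$-polyhedral competitor none of whose hyperplanes is parallel to $e_d$. Then
\begin{equation}\label{eq:G-X}
|G|\le CLX .
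\end{equation}
Let $n\ge1$ be an integer with $\theta=nX\le1$. There is a partition $w$ that is $\Z^{d-1}$-periodic in $y$, equals $u_Q$ for $|z|>n$, and has energy per period at most
\[
\tau(Q)-nG+CL\theta^{3/2}.
\]
Over one period, its jump set lies in at most $(2nK)^C$ hyperplanes.
\end{lem}

\begin{proof}
Extend $u$ periodically in $y$ from the column through $Q$. Integrals in $y$ are over $\T=\R^{d-1}/\Z^{d-1}$.

\medskip
\noindent{\bf Step 1.} (Vertical sections)
For almost every $y$, the section $u(y,\cdot)$ has finitely many jumps. They lie on affine graphs with slopes $p_j(y)$. Extend $\tau$ to be positively $1$-homogeneous in the normal. Put $\Phi(p)=\tau(a,b,(-p,1))$, and define $\Phi_j$ in the same way with the labels below and above the $j$-th jump. The derivatives of these functions of orders one to three are bounded by $CL$. With $A(y)=\sum_j\sqrt{1+|p_j(y)|^2}$, we have
\[
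E_\tau(u,Q)=\int\sum_j\Phi_j(p_j)\dd y,\qquad X=\int(A-1)\dd y .
\]

Let $H(z)=b$ for $z>0$ and $H(z)=a$ otherwise. Define the height and the thickness of the interface by
\begin{align*}
f(y)&=\int_\R\big(\one_{\{u(y,z)=a\}}-\one_{\{z\le0\}}\big)\dd z,\\
h(y)&=\big|\{z:u(y,z)\ne H(z-f(y))\}\big| .
\end{align*}
As no hyperplane is vertical, $f$ and $h$ are continuous and piecewise affine. They satisfy $|f|\le\frac12$, $|\nabla f|\le A$ and $|\nabla h|\le2A$.

Let $B=\{h>0\}$. Outside $B$ there is a single jump, of slope $\nabla f$, and $\nabla h=0$ almost everywhere. On $B$ there are at least two jumps, so $A\le2(A-1)$. Put $V(p)=\sqrt{1+|p|^2}-1$, which is comparable to $\min(|p|,|p|^2)$. It follows that
\begin{equation}\label{eq:small}
|B|+\int_BA+\int|\nabla h|+\int V(\nabla f)\le CX .
\end{equation}
For $y\in B$ and $P\in\R^{d-1}$, set
\[
D(y,P)=\sum_j\Phi_j(p_j(y)+P)-\Phi(\nabla f(y)+P).
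\]
Then
\begin{equation}\label{eq:D}
|D(y,0)|\le CLA(y),\qquad|D(y,P)-D(y,0)|\le CLA(y)|P| .
\end{equation}
Set also $R(P,p)=\Phi(P+p)-\Phi(P)-\nabla\Phi(P)\cdot p$. Use Taylor's formula for $|p|\le1$, and the bounds on $\nabla\Phi$ and $\nabla^2\Phi$ for $|p|>1$. This gives
\begin{equation}\label{eq:R}
|R(P,p)|+|\nabla_PR(P,p)|\le CLV(p).
\end{equation}
Since $\int\nabla f=0$ and $\Phi(0)=\tau(Q)$, we have the identity
\begin{equation}\label{eq:gain}
-G=\int R(0,\nabla f)\dd y+\int_BD(y,0)\dd y .
\end{equation}
Together with \eqref{eq:small}--\eqref{eq:R}, it proves \eqref{eq:G-X}.

\medskip
\noindent{\bf Step 2.} (The construction)
Let $\xi_1,\dots,\xi_n$ be uniform on $\T$ and $\lambda$ uniform on $(1,2)$, all independent. In this proof, $\E$ refers to these variables. Put
\[
f_k=f(\cdot-\xi_k),\quad h_k=h(\cdot-\xi_k),\quad F=\sum_kf_k,\quad \hat h_k=\sum_{l\ne k}h_l .
\]
The sets $U_k=\{h_k>\lambda\hat h_k\}$ are disjoint. Define
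\[
w(y,z)=\begin{cases}u\big(y-\xi_k,\ z-F(y)+f_k(y)\big)&\text{if }y\in U_k,\\
H(z-F(y))&\text{if }y\notin\bigcup_kU_k .\end{cases}
\]
Thus the heights of all copies are added. The internal structure of a copy is kept only where it is thicker than all the others together. Clearly $w=u_Q$ for $|z|>n$.

An arrangement of $k$ hyperplanes in $\R^{d-1}$ has at most $(2k)^{d-1}$ cells. Within one period, the functions $f,h$ and the graphs of $u$ are affine on the cells of an arrangement of $(2K)^C$ hyperplanes. Overlay the $n$ translates of this arrangement. Over each cell of the overlay, $w$ jumps on at most $nK+n+1$ hyperplanes. This proves the bound on their number.

On $U_k$, the slopes of the jumps of $w$ are $p_j(y-\xi_k)+P_k(y)$, where $P_k=\sum_{l\ne k}\nabla f_l$. Over $\partial U_k$, the partition $w$ has a vertical wall whose section has length $h_k$. Two of the sets $\partial U_k$ can meet only where all the $h_l$ vanish. So the energy of $w$ per period is at most $I_1+I_2+\Lambda I_3$, where
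\begin{gather*}
I_1=\int\Phi(\nabla F)\dd y,\qquad I_2=\sum_k\int_{U_k}D(y-\xi_k,P_k)\dd y,\\
I_3=\sum_k\int_{\{h_k=\lambda\hat h_k>0\}}h_k\dd\cH^{d-2}.
\end{gather*}

\medskip
\noindent{\bf Step 3.} (The expected energy)
Fix $y$. The points $y-\xi_k$ are independent and uniform. Hence the vectors $q_k=\nabla f_k(y)$ are independent and have mean zero. We have $V(P+q)\le V(P)+\nabla V(P)\cdot q+CV(q)$. By \eqref{eq:small}, any sum $P$ of distinct $q_k$ therefore satisfies $\E V(P)\le C\theta$. Jensen's inequality gives
\begin{equation}\label{eq:slope}
\E|P|\le C\sqrt\theta .
\end{equation}

We add the $q_k$ one at a time, as in Lindeberg's method. With $S_k=q_1+\dots+q_k$, the bounds \eqref{eq:small}, \eqref{eq:R} and \eqref{eq:slope} yield
\[
\E\Phi(S_n)-\Phi(0)=\sum_k\E R(S_{k-1},q_k)\le n\int R(0,\nabla f)+CL\theta^{3/2}.
\]
This bounds $\E I_1-\tau(Q)$.

If $y\in U_k$, then $y-\xi_k\in B$. Conversely, if $y-\xi_k\in B$ and $\hat h_k(y)=0$, then $y\in U_k$. By \eqref{eq:D}, the $k$-th integrand of $I_2$, extended by zero, is at most
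\[
\one_B(y-\xi_k)\Big(D(y-\xi_k,0)+CLA(y-\xi_k)\big(|P_k|+\one_{\{\hat h_k>0\}}\big)\Big).
\]
Here $P_k$ and $\hat h_k$ are independent of $\xi_k$, and $\hat h_k(y)>0$ has probability at most $n|B|\le C\theta$. Hence
\[
\E I_2\le n\int_BD(y,0)\dd y+CL\theta^{3/2}.
\]

Finally, apply the coarea formula to $h_k/\hat h_k$. The average over $\lambda$ of the $k$-th term of $I_3$ equals
\[
\int_{\{\hat h_k<h_k<2\hat h_k\}}h_k\,\big|\nabla(h_k/\hat h_k)\big|\le\int_{\{h_k>0,\ \hat h_k>0\}}\big(2|\nabla h_k|+4|\nabla\hat h_k|\big).
\]
By independence, $\E I_3\le Cn^2|B|\int|\nabla h|\le C\theta^2$.

Add the three estimates and use \eqref{eq:gain}. The expected energy is at most $\tau(Q)-nG+CL\theta^{3/2}$, so some realization satisfies this bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reset}]
Suppose that some $K$-polyhedral competitor has
\[
G>\gamma X+K^{-1}.
\]
A small shear $(y,z)\mapsto(y+z\xi,z)$ preserves the datum and this strict inequality. For generic $\xi$ it leaves no hyperplane vertical. So we may assume that Lemma \ref{lem:super} applies. By \eqref{eq:G-X}, $X\ge c/(LK)\ge cK^{-2}$.

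If $X\ge\ep^{2/3}$, then $G>\ep$, which contradicts the hypothesis. Otherwise let $n=\lfloor\ep^{2/3}/X\rfloor\le CK^2$. Then $\frac12\ep^{2/3}\le\theta\le\ep^{2/3}$. If the constant in $\gamma$ is large enough, the gain of $w$ per period is at least
\[
nG-CL\theta^{3/2}\ge\theta\big(\gamma-CL\ep^{1/3}\big)\ge3\ep .
\]
Let $k=\lceil K^5\rceil$ and $w'(x)=w(kx)$. Then $E_\tau(w',Q)\le\tau(Q)-3\ep$ and $\beta(w',Q)\le2n/k\le CK^{-3}$. Apply Lemma \ref{lem:cut} to $w'$ with $\eta=K^{-3/2}$. It produces a competitor at an extra cost of at most $CK^{-3/2}\le\ep$. This competitor is $K^p$-polyhedral for a suitable constant $p$, and its gain is at least $2\ep$. This again contradicts the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{thm:test}}
We take the constant in the theorem large. The assumption $\gamma\le1$ then forces $K$ to be large and $2L\le K$. Let $p$ be as in Proposition \ref{prop:reset}, and let $C_{2p}\ge1$ be as in Proposition \ref{prop:levels}, both for densities bounded by $\Lambda+1$. Put $K_j=K^{2^j}$ and
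\[
\ep_0=C_{2p}\big(\Delta_\tau(K)+\delta_K\big),\qquad\ep_j=2C_{2p}\,\delta_{K_j}=2C_{2p}\,2^{-j/12}\delta_K\quad(j\ge1).
\]
Let $\tau_0=\tau$ and $\tau_{j+1}=\tau_j+2CL\ep_j^{1/3}$, with $C$ from Proposition \ref{prop:reset}. The increments are summable, and their sum is at most $\gamma\le1$. In particular $\tau_j\le\Lambda+1$, $\|\tau_j\|_{C^3}\le2L$ and $K_{j+1}^{-1}\le\ep_j\le1$.

We claim that $\Delta_{\tau_j}(K_j)\le K_j^{-1}$ for all $j\ge1$. Suppose that $j=0$, or that the claim holds for $j$. Proposition \ref{prop:levels} gives
\[
\Delta_{\tau_j}(K_{j+1}^p)=\Delta_{\tau_j}(K_j^{2p})\le\ep_j .
\]
Proposition \ref{prop:reset} then gives the claim for $j+1$.

For fixed $K'$ and large $j$, it follows that $\Delta_{\tau+\gamma}(K')\le\Delta_{\tau_j}(K_j)\le K_j^{-1}$. Hence $\Delta_{\tau+\gamma}(K')=0$ for every $K'$. By \eqref{eq:poly-enough}, $\tau+\gamma$ is BV-elliptic.\qed

\section{Concentration estimates for the minimal energy}\label{sec:conc}

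From now on $g$ satisfies (A1)--(A2), and we write $m=m_g$.

\begin{prop}\label{prop:var}
Every marked cube $Q$ of side $t\ge2$ satisfies
\[
\Var m(Q)\le Ct^{-1}\log t .
\]
\end{prop}

The proof uses a martingale, in the tradition of Kesten \cite{Kesten}. To handle finite-range dependence, each increment is compared with a problem from which one slab of the medium has been removed. This device is used for time slabs in \cite[Section 3]{GJTZ}. An interface could lie within a single slab, so we also average over the direction of the slabs.

\begin{proof}
Let $Y=t^{d-1}m(Q)$ and fix $e\in\Sp^{d-1}$. For $k\in\Z$, put
\[
\sG_k=\sF_{\{x\cdot e<k\}},\qquad W_{e,k}=\{k\le x\cdot e<k+2\}.
\]
Define $Y_{e,k}$ like $Y$, but with $g$ replaced by $\Lambda$ on $W_{e,k}$. It is measurable with respect to $\sG_k\vee\sF_{\{x\cdot e\ge k+2\}}$, and the second $\sigma$-field is independent of $\sG_{k+1}$. Hence $\E[Y_{e,k}|\sG_{k+1}]=\E[Y_{e,k}|\sG_k]$. The martingale $\E[Y|\sG_k]$ runs from $\E Y$ to $Y$ in finitely many steps, and its $k$-th increment is an orthogonal projection of $Y-Y_{e,k}$. Therefore
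\begin{equation}\label{eq:mart}
\Var Y\le\sum_k\E(Y_{e,k}-Y)^2 .
\end{equation}
Only the $Ct$ slabs that meet $Q$ contribute.

Fix a realization and a competitor $u$ with energy at most $Y+1$, and let $S=S_u\cap Q$. Then
\[
0\le Y_{e,k}-Y\le1+\Lambda\cH(S\cap W_{e,k}).
\]
Replacing $u$ by $u_Q$ in a ball shows that $\cH(S\cap B_r(x))\le Cr^{d-1}$ for all $x$ and all $r\ge1$.

Let $\mathcal D$ be a maximal $1/t$-separated subset of $\Sp^{d-1}$. For $x,x'\in Q$, the fraction of $e\in\mathcal D$ with $|(x-x')\cdot e|\le2$ is at most $C/(1+|x-x'|)$. Hence
\[
\frac1{|\mathcal D|}\sum_{e\in\mathcal D}\sum_k\cH(S\cap W_{e,k})^2\le C\int_S\int_S\frac{\dd\cH(x)\dd\cH(x')}{1+|x-x'|}\le Ct^{2d-3}\log t .
\]
Averaging \eqref{eq:mart} over $e\in\mathcal D$ gives $\Var Y\le Ct^{2d-3}\log t$.
\end{proof}

\begin{cor}\label{cor:net}
There is $c_2=c_2(d)\in(0,\frac14)$ with the following property. Let $Q$ be a cube of side $t\ge C$, and let $K=t^{c_2}$. There is a random variable $Z\ge0$ with $\E Z\le C/K$ such that every marked cube $Q'\subset2Q$ of side at least $t/K$ satisfies
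\[
\E m(Q^+)-Z\le m(Q')\le\E m(Q^-)+Z .
\]
Here $Q^\pm$ are marked cubes that depend only on $Q'$ and $Q$ and are $1/K$-close to $Q'$.
\end{cor}

\begin{proof}
Discretize centers and sides with mesh $ctK^{-2}$, and orientations with mesh $cK^{-2}$. This gives a family of at most $CK^{C(d)}$ marked cubes, of side at least $t/(2K)$. For each $Q'$ it has two members $Q^\pm$ that are $1/K$-close to $Q'$, with $\overline{Q^-}\subset Q'$ and $\overline{Q'}\subset Q^+$. By Lemma \ref{lem:close}, we may take $Z$ to be $C/K$ plus the maximum of $|m-\E m|$ over the family. By Proposition \ref{prop:var}, the expectation of this maximum is at most $C(K^{C(d)+1}t^{-1}\log t)^{1/2}$. This is at most $C/K$ if $c_2$ is small.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Surface tensions at a finite scale}
Let $C_1$ be a large constant. For $t\ge C_1$, define
\[
\sigma_t(a,b,\nu)=\inf\Big\{\E m(Q')+C_1\Big(\frac1{\ell(Q')}+|\nu-\nu_{Q'}|\Big)\Big\},
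\]
where $Q'$ ranges over the marked cubes with labels $a,b$ and $1\le\ell(Q')\le t$. This is a homogeneous density bounded by $\Lambda+1$. It is $C_1$-Lipschitz in $\nu$ and nonincreasing in $t$.

\begin{lem}\label{lem:insert}
Let $K\ge2$, and let $v$ be a $K$-polyhedral competitor for a marked cube $Q$ of side $T$. Then
\begin{equation}\label{eq:insert}
\E m(Q)\le T^{1-d}E_{\sigma_t}(v,Q)+K^Ct/T .
\end{equation}
\end{lem}

\begin{proof}
For each $(a,b,\nu)$, take $Q'$ within $t/T$ of the infimum defining $\sigma_t$, and put $\theta=1/\ell(Q')+|\nu-\nu_{Q'}|$. Rotate $Q'$ by the smallest rotation taking $\nu_{Q'}$ to $\nu$, and enlarge it by the factor $1+C\theta$. The resulting marked cube $Q''$ has side at most $Ct$. Every translate of $Q''$ contains the closure of an integer translate of $Q'$. By Lemma \ref{lem:close} and (A1), every translate of $Q''$ therefore satisfies
\[
\E m(Q'')\le\E m(Q')+C\theta\le\sigma_t(a,b,\nu)+t/T .
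\]
The second inequality fixes the choice of $C_1$.

Apply Lemma \ref{lem:room}, rescaled to $Q$, with these cubes and $r=Ct/T$. Replace $v'$ in each $Q_l$ by an almost minimizer for $g$. Bound $g$ by $\Lambda$ on the rest of $S_{v'}$, and take expectations.
\end{proof}

Consequently there is a constant $q$ such that, for every unit marked cube $Q$, every $K\ge2$ and every $K$-polyhedral competitor $v$,
\begin{equation}\label{eq:semigroup}
\sigma_{K^qt}(Q)\le E_{\sigma_t}(v,Q)+C/K .
\end{equation}

\begin{prop}\label{prop:elliptic}
Let $(\sigma_t)_{t\ge C_1}$ be any nonincreasing family of homogeneous densities that are bounded by $\Lambda+1$, are $C_1$-Lipschitz in $\nu$, and satisfy \eqref{eq:semigroup}. For $t\ge C$, there are $t'\in[t^{1/4},t^{1/2}]$ and a BV-elliptic, $C_1$-Lipschitz density $\tau^*\le\Lambda+2$ such that
\[
|\sigma_{t'}-\tau^*|\le C(\log t)^{-\alpha}.
\]
\end{prop}

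\begin{proof}
Put $\kappa=(\log t)^{-\alpha}$, $K=\exp(\sqrt{\log t})$ and $t_j=t^{1/4}K^{qj}$. At least $c\sqrt{\log t}$ of the $t_j$ are below $t^{1/2}$. By the pigeonhole principle, some $j$ with $t_{j+1}\le t^{1/2}$ satisfies
\[
\sum_{a\ne b}\int_{\Sp^{d-1}}(\sigma_{t_j}-\sigma_{t_{j+1}})(a,b,\nu)\dd\nu\le C(\log t)^{-1/2}.
\]
The integrands are nonnegative and Lipschitz, so they are at most $C(\log t)^{-1/(2d)}$. Let $t'=t_j$. Then \eqref{eq:semigroup} gives
\[
\Delta_{\sigma_{t'}}(K)+\delta_K\le C(\log t)^{-1/(2d)}+(\log t)^{-1/24}\le C\kappa^{12}.
\]

Let $\varphi$ be a smooth mollifier on $SO(d)$ at scale $\kappa$ around the identity, and set
\[
\tau(a,b,\nu)=\int_{SO(d)}\sigma_{t'}(a,b,O\nu)\,\varphi(O)\dd O .
\]
This density is $C_1$-Lipschitz, and $|\tau-\sigma_{t'}|\le C\kappa$. By invariance of the Haar measure, derivatives in $\nu$ can be moved onto $\varphi$. Hence $\|\tau\|_{C^3}\le C\kappa^{-3}$. Rotations preserve the class of $K$-polyhedral competitors, so $\Delta_\tau(K)\le\Delta_{\sigma_{t'}}(K)$. By Theorem \ref{thm:test}, $\tau^*=\tau+\gamma$ is BV-elliptic for some $\gamma\le C\kappa^{-3}\kappa^4=C\kappa$.
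\end{proof}

\subsection{Proof of Theorem \ref{thm:main-1}}
The variance bound is Proposition \ref{prop:var}. Define $\bar g=\lim_{t\to\infty}\sigma_t$. This is a Lipschitz density. Let $t\to\infty$ and then $K\to\infty$ in \eqref{eq:semigroup}. By \eqref{eq:poly-enough}, $\bar g$ is BV-elliptic. For a marked cube $Q$ of side $t\ge C_1$, the definition of $\sigma_t$ gives
\[
\E m(Q)\ge\bar g(Q)-C_1/t .
\]
It remains to prove the upper bound for large $t$. Take $t'$ and $\tau^*$ from Proposition \ref{prop:elliptic}. For $T\ge t'$, let $\lambda(T)$ be the largest $\lambda\le1$ with $\sigma_T\ge\lambda\tau^*$. Then $\lambda(t')\ge1-C(\log t)^{-\alpha}$.

\medskip
\noindent{\bf Step 1.} (Ellipticity preserves the lower bound)
We claim that, for some $c>0$ and all $T\ge t'$,
\begin{equation}\label{eq:lambda}
\lambda(T^{1+c})\ge\lambda(T)-C(\log T)^{-1/12}.
\end{equation}
Let $Q$ be a marked cube of side $R\in(T,T^{1+c}]$. Let $K=R^{c_2}$ and $Z$ be as in Corollary \ref{cor:net}, and put $Q^*=(1-\delta_K)^{-1}Q\subset2Q$. Consider a marked cube $Q'\subset Q^*$ with $K^{-1}\le\ell(Q')/\ell(Q^*)\le K^{-c_0}$. If $c$ is small, then $K\le\ell(Q')\le T/2$. Corollary \ref{cor:net} and the definition of $\sigma_T$ give
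\[
m(Q')\ge\sigma_T(Q')-Z-C/K\ge\big(\lambda(T)-Z-C/K\big)\tau^*(Q').
\]

Let $u$ be any competitor for $Q$, and let $\mu=E_g(u,\cdot)$. By \eqref{eq:cell-lower}, all these cubes $Q'$ are $(\lambda(T)-Z-C/K)$-good for $\tau^*$. Moreover $\Delta_{\tau^*}(K)=0$, and $u=u_{Q^*}$ outside $(1-\delta_K)Q^*$. Apply the last assertion of Lemma \ref{lem:step} to $Q^*$. Since $\mu(Q^*\setminus Q)\le C\delta_KR^{d-1}$, we obtain
\[
m(Q)\ge\big(\lambda(T)-Z-C\delta_K\big)\tau^*(Q).
\]
Take expectations and insert the result in the definition of $\sigma_{T^{1+c}}$. As $\tau^*$ is $C_1$-Lipschitz, \eqref{eq:lambda} follows.

\medskip
\noindent{\bf Step 2.} (Conclusion)
Iterate \eqref{eq:lambda} starting from $T=t'$. The losses form a geometric series with sum at most $C(\log t)^{-1/12}$. Hence
\[
\bar g\ge\big(1-C(\log t)^{-\alpha}\big)\tau^*\ge\sigma_{t'}-C(\log t)^{-\alpha}.
\]
For a marked cube $Q$ of side $t$, apply \eqref{eq:insert} with $v=u_Q$. This gives
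\[
\E m(Q)\le\sigma_{t'}(Q)+Ct'/t\le\bar g(Q)+C(\log t)^{-\alpha},
\]
which completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:main-2}}
Let $t$ be large. Let $K=t^{c_2}$ and $Z$ be as in Corollary \ref{cor:net} for the cube $tQ_1$. Since $\bar g$ is BV-elliptic and Lipschitz, Theorem \ref{thm:main-1} gives
\begin{equation}\label{eq:uniform}
|m_g(Q')-m_{\bar g}(Q')|\le W:=Z+C(\log t)^{-\alpha}
\end{equation}
for all marked cubes $Q'\subset2tQ_1$ of side at least $t/K$.

Let $g_1,g_2$ be $g,\bar g$ in either order, and let $Q=RQ_1$ with $t\le R\le2t$. Suppose that $u=u_0$ outside $(1-\delta_K)Q$ and that $u$ has area at most $CR^{d-1}$ in $Q$. Apply Proposition \ref{prop:approx} after rescaling, with $\beta=0$. Replace $v$ in each $Q_l$ by an almost minimizer for $g_1$. Using (ii), then \eqref{eq:uniform}, and then \eqref{eq:cell-lower} with (i), we get
\begin{align*}
m_{g_1}(u_0,Q)&\le\sum_lm_{g_1}(Q_l)s^{d-1}+C\delta_K\\
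&\le\sum_lm_{g_2}(Q_l)s^{d-1}+C(W+\delta_K)\\
&\le R^{1-d}E_{g_2}(u,Q)+C(W+\delta_K).
\end{align*}

First take $g_2=\bar g$ and $R=t$, and let $u$ be an almost minimizer for $\bar g$ in $(1-\delta_K)tQ_1$. Next take $g_2=g$ and $R=t/(1-\delta_K)$, and let $u$ be an almost minimizer for $g$ in $tQ_1$. In both cases the area bound follows by comparison with $u_0$, and the energy in $Q\setminus(1-\delta_K)Q$ is at most $C\delta_KR^{d-1}$. Since $u_0$ is conical, $m_{\bar g}(u_0,RQ_1)$ does not depend on $R$. We conclude that
\[
|m_g(u_0,tQ_1)-m_{\bar g}(u_0,Q_1)|\le C(W+\delta_K).
\]
Taking expectations finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:envelope}}
Here $t$ denotes the number of hyperplanes allowed, and we may assume that it is large. Define
\[
\tilde\sigma_t(a,b,\nu)=\inf\big\{E_\tau(w,Q')+C_1|\nu-\nu_{Q'}|\big\},
\]
where $Q'$ ranges over the unit marked cubes with labels $a,b$, and $w$ over the $t$-polyhedral competitors for $Q'$. These densities are $C_1$-Lipschitz, nonincreasing in $t$, and at most $\tau$.

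Let $v$ be a $K$-polyhedral competitor for a unit marked cube $Q$. For each $(a,b,\nu)$, choose $Q'$ and $w$ within $1/K$ of the infimum. As in the proof of Lemma \ref{lem:insert}, Lemma \ref{lem:close} turns $w$ into a $(t+C)$-polyhedral competitor for a cube with normal $\nu$. Its normalized energy is at most $\tilde\sigma_t(a,b,\nu)+1/K$.

Rescale these cubes to side $r=K^{-C}$, small enough that the errors in Lemma \ref{lem:room} are at most $1/K$. That lemma yields at most $r^{-d}$ cubes $Q_l$. We fill each of them with the rescaled competitor. For a suitable constant $q$, the result is a $K^qt$-polyhedral competitor $v''$ with
\begin{equation}\label{eq:refine}
E_\tau(v'',Q)\le E_{\tilde\sigma_t}(v,Q)+C/K .
\end{equation}
Thus $(\tilde\sigma_t)$ satisfies \eqref{eq:semigroup}.

Take $t'$ and $\tau^*$ from Proposition \ref{prop:elliptic}. Then $\tau\ge\tilde\sigma_{t'}\ge(1-C(\log t)^{-\alpha})\tau^*$. Since $\tau^*$ is BV-elliptic,
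\[
m_\tau(Q)\ge\big(1-C(\log t)^{-\alpha}\big)\tau^*(Q)\ge\tilde\sigma_{t'}(Q)-C(\log t)^{-\alpha}.
\]
Finally, apply \eqref{eq:refine} with $t'$ in place of $t$, with $v=u_Q$, and with $K=t^{1/(2q)}$. It gives a $t$-polyhedral competitor whose energy is at most
\[
\tilde\sigma_{t'}(Q)+C/K\le m_\tau(Q)+C(\log t)^{-\alpha}.
\]
This proves the theorem.\qed

\end{document}
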